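# The rational structure of tight spherical designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tight spherical 5-designs and 7-designs remain unclassified. We determine, up to a scalar, the rational quadratic space that such a design spans, by computing a symmetric power of the space in two ways. It follows that every tight design of odd strength in dimension at least 4 is similar to a set of integer vectors. For 7-designs in even dimension, which are those lying on a complex sphere, the space is determined exactly. This gives an obstruction of Bruck–Ryser type. In all, tight 7-designs in dimension $3m^2-4$ are excluded for 17 of the 32 classes of $m$ modulo 32, with no assumption on the odd primes dividing $m^3-m$.

## 1. Introduction

Delsarte, Goethals and Seidel [5] bounded the size of a spherical design from below, and called a design *tight* if it meets their bound. Bannai and Damerell [1, 2] proved that in dimension $n\ge3$ a tight design has strength 1, 2, 3, 4, 5, 7 or 11. Strengths 1, 2 and 3 are elementary. Strength 11 occurs only for the minimal vectors of the Leech lattice [4], and strength 4 is equivalent to strength 5. The open cases are therefore strengths 5 and 7.

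Roy and Suda [9] developed the corresponding theory on the unit sphere $\Omega(d)$ of $\mathbb C^d$. Tight real 7-designs in even dimension are among their examples of equality in the bound for antipodal complex codes.

The closest earlier work studies the lattice generated by the design. This method was introduced by Bannai, Munemasa and Venkov [3], extended by Nebe and Venkov [8], and recently refined for 5-designs by Xu [10]. One controls the lattice at every prime and then applies a global formula for the signature. Control at the odd primes requires hypotheses on the prime powers dividing the parameters.

We use instead an idea going back to Bruck and Ryser [6]. The squares or cubes of the vectors of a tight design form a basis of a symmetric power, and the rational class of their Gram matrix can be computed. This determines the Hasse invariant of the design, suitably scaled, at each prime separately.

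The main results are:

- Theorems 4.1 and 4.2, which show that the rational span of a tight 5-design or 7-design is similar to $\mathbb Q^n$ with its standard inner product;
- Theorem 5.2, which excludes tight 7-designs in dimension $3m^2-4$ whenever $4\mid m$ and $32\nmid m$; and
- Corollary 5.4, which lists the residue classes modulo 32 that remain.

These results fall well short of a classification. The conclusion of Theorem 5.2 was known under a bound on the powers of odd primes dividing $m^3-m$ [3, 8], and the advance is the removal of that hypothesis. The congruences in Section 5, including the use of characteristic vectors for odd $m$, follow [3, 8]. We prove them in full to make clear that they involve only the prime 2.

Section 2 recalls the parameters of tight designs, and Section 3 collects facts on quadratic spaces. Section 4 determines the rational span, and Section 5 treats nonexistence. Section 6 returns to the complex sphere.

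## 2. Tight designs

We use the following facts from [1, 2, 5]. A tight design of odd strength is antipodal. We write it as a disjoint union $L\cup -L$ and put $N=|L|$.

For a tight 5-design in $\mathbb R^n$ with $n>3$,
$$n=a^2-2\ \text{ with } a \text{ an odd integer},\qquad N=\binom{n+1}{2}.$$
After scaling, $(x,x)=a$ and $(x,y)=\pm1$ for distinct $x,y\in L$.

For a tight 7-design in $\mathbb R^n$ with $n>2$,
$$n=3m^2-4\ \text{ with } m\ge2 \text{ an integer},\qquad N=\binom{n+2}{3}.$$
After scaling, $(x,x)=m$ and $(x,y)\in\{0,\pm1\}$ for distinct $x,y\in L$.

We use these scalings throughout. In every case $n\equiv7\pmod 8$ or $n\equiv0\pmod4$, and hence
$$4\mid N. \tag{1}$$

Let $V$ be the $\mathbb Q$-span of $L$. The Gram matrix $G$ of $L$ is integral of rank $n$, so $V$ is a positive definite rational quadratic space of dimension $n$.

For a tight 7-design, put $\mu=m^3-m$. The design property gives
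$$\sum_{x\in L}(\alpha,x)^{2k}=c_k(\alpha,\alpha)^k\qquad(k=1,2,3), \tag{2}$$
where $c_k=Nm^k(2k-1)!!/\bigl(n(n+2)\cdots(n+2k-2)\bigr)$. Explicitly,
$$c_1=\frac{(3m^2-2)\mu}{2},\qquad c_2=\frac{3m\mu}{2},\qquad c_3=\frac{5\mu}{2}.$$
The equations (2) are polynomial identities on $V$, so they also hold on $V\otimes\mathbb Q_p$ for every prime $p$.

## 3. Symmetric powers of quadratic spaces

For background, see [7]. We write $\langle a_1,\dots,a_n\rangle$ for a diagonal form over $\mathbb Q$, and $I_n$ for $\langle1,\dots,1\rangle$. The space $W$ with its form multiplied by $c$ is $\langle c\rangle W$, while $kW$ is the orthogonal sum of $k$ copies of $W$.

Equations between spaces are in the Witt ring, where $-W=\langle-1\rangle W$. Two spaces with the same dimension and the same Witt class are isometric.

**Lemma 3.1.**

(i) If $c=x^2-Dy^2\neq0$ with $x,y,D\in\mathbb Q$ and $D\ne0$, then $\langle c\rangle\langle1,-D\rangle\cong\langle1,-D\rangle$. In particular, $\langle2,2\rangle\cong\langle1,1\rangle$.

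(ii) If $c>0$ is rational and $4\mid N$, then $\langle c\rangle I_N\cong I_N$.

*Proof.* For (i), use the orthogonal basis $(x,y),(Dy,x)$. For (ii), write $c$ as a sum of four squares and multiply by the corresponding quaternion. ∎

Let $W=\langle a_1,\dots,a_n\rangle$, and let $\xi_i$ be the class of $a_i$ in $H^1(\mathbb Q,\mathbb Z/2)=\mathbb Q^*/\mathbb Q^{*2}$. Put
$$w_1(W)=\sum_i\xi_i,\qquad w_2(W)=\sum_{i<j}\xi_i\xi_j .$$
These are the determinant and the Hasse invariant of $W$. The class $w_1$ is additive on orthogonal sums, and so is $w_2$ when all the summands have $w_1=0$. By the Hasse–Minkowski theorem, a positive definite space with $w_1=w_2=0$ is isometric to $I_n$.

The exterior power $\bigwedge^kW$ is the diagonal form whose entries are the products $a_{i_1}\cdots a_{i_k}$ with $i_1<\dots<i_k$.

**Lemma 3.2.** Let $A=\binom{n-1}{k-1}$. Then
$$w_1\bigl(\textstyle\bigwedge^kW\bigr)=A\,w_1(W),\qquad w_2\bigl(\bigwedge^kW\bigr)=\binom A2w_1(W)^2+\binom{n-2}{k-1}w_2(W).$$

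*Proof.* First regard the $\xi_i$ as indeterminates over $\mathbb Z$, with elementary symmetric functions $\sigma_1,\sigma_2$. For each $k$-subset $S$, put $y_S=\sum_{i\in S}\xi_i$. With $B=\binom{n-2}{k-2}$, we have
$$\sum_S y_S=A\sigma_1,\qquad \sum_S y_S^2=A(\sigma_1^2-2\sigma_2)+2B\sigma_2 .$$
So the second elementary symmetric function of the $y_S$ is $\binom A2\sigma_1^2+(A-B)\sigma_2$. This identity has integer coefficients, so it holds in the cohomology ring. ∎

Give the space $\operatorname{Sym}^kW$ of symmetric tensors the form inherited from $W^{\otimes k}$. Thus $(x^{\otimes k},y^{\otimes k})=(x,y)^k$.

**Lemma 3.3.**
$$\operatorname{Sym}^2W=I_n+\langle2\rangle\textstyle\bigwedge^2W,\qquad \operatorname{Sym}^3W=W+(n-1)\langle3\rangle W+\langle6\rangle\bigwedge^3W .$$

*Proof.* The symmetrized monomials in an orthogonal basis are orthogonal. In degree 2 their norms are $a_i^2$ and $a_ia_j/2$. In degree 3 they are $a_i^3$, $a_i^2a_j/3$ and $a_ia_ja_k/6$, where the indices are distinct. Reduce these modulo squares. ∎

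## 4. The rational span of a tight design

Let $\delta$ be the positive squarefree integer representing $\det V$.

**Theorem 4.1.** For a tight 5-design in dimension $n>3$, we have $V\cong\langle\delta\rangle I_n$.

*Proof.* The tensors $x^{\otimes2}$ with $x\in L$ have Gram matrix $(n+1)I+J$, where $J$ is the all-one matrix. This matrix is nonsingular and $N=\dim\operatorname{Sym}^2V$, so these tensors form a basis. Split $\mathbb Q^N$ into the all-one vector and its orthogonal complement. This gives
$$\operatorname{Sym}^2V=\langle n+1\rangle\bigl(I_N-\langle N\rangle\bigr)+\langle N(n+1+N)\rangle .$$

Modulo squares, $(n+1)N$ equals $2n$. Also $N(n+1+N)=n(n+1)^2a^2/4$, which equals $n$ modulo squares. Since $n=a^2-2$, Lemma 3.1 and (1) give
$$\operatorname{Sym}^2V=I_N+\langle n\rangle\langle1,-2\rangle=I_{N+1}-\langle2\rangle .$$

By Lemma 3.3,
$$\langle2\rangle\textstyle\bigwedge^2V=I_{N-n+1}-\langle2\rangle.$$
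The number $N-n=\binom n2$ is odd. Scaling by 2 and using $\langle2,2\rangle\cong\langle1,1\rangle$, we obtain $\bigwedge^2V\cong I_{N-n}$.

Put $V'=\langle\delta\rangle V$. Then $\bigwedge^2V'\cong\bigwedge^2V$, and $w_1(V')=0$ because $n$ is odd. Lemma 3.2 gives
$$0=w_2\bigl(\textstyle\bigwedge^2V'\bigr)=(n-2)w_2(V')=w_2(V').$$
Hence $V'\cong I_n$. ∎

**Theorem 4.2.** For a tight 7-design in dimension $n>2$, we have $V\cong\langle\delta\rangle I_n$. If $n$ is even, then $\delta=1$.

*Proof.* The off-diagonal entries of $G$ are equal to their cubes. So the tensors $x^{\otimes3}$ with $x\in L$ have Gram matrix $G+\mu I$. This matrix is positive definite and $N=\dim\operatorname{Sym}^3V$, so these tensors form a basis.

Let $W\subseteq\mathbb Q^N$ be the column space of $G$, with the standard form. By (2), the map $\alpha\mapsto((\alpha,x))_{x\in L}$ gives $W\cong\langle c_1\rangle V$. Moreover $G$ acts as $c_1$ on $W$ and as $0$ on $W^\perp$. Therefore
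$$\operatorname{Sym}^3V=\langle c_1+\mu\rangle W+\langle\mu\rangle(I_N-W).$$

Now $c_1+\mu=3m^2\mu/2$, which equals $6\mu$ modulo squares. Also $-\mu c_1$ equals $4-6m^2$ modulo squares. By Lemma 3.1 and (1),
$$\operatorname{Sym}^3V=I_N+\langle4-6m^2\rangle\langle1,-6\rangle V=I_N+V-\langle6\rangle V .$$

Compare this with Lemma 3.3 and scale by 6. We obtain
$$V+(n-1)\langle2\rangle V+\textstyle\bigwedge^3V\cong I_N. \tag{3}$$
This is an isometry because both sides have dimension $n^2+\binom n3=N$.

Suppose first that $n\equiv7\pmod8$. Scaling $V$ by $\delta$ scales the whole left side of (3) by $\delta$. So by Lemma 3.1(ii), equation (3) also holds for $V'=\langle\delta\rangle V$, which has $w_1(V')=0$. Since $n-1$ is even, the equation becomes $nV'+\bigwedge^3V'\cong I_N$. Hence
$$\Bigl(n+\binom{n-2}{2}\Bigr)w_2(V')=0 .$$
The coefficient is odd, so $V'\cong I_n$.

Suppose next that $4\mid n$. Then $w_1(\langle2\rangle V)=w_1(V)$, and applying $w_1$ to (3) gives
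$$\Bigl(n+\binom{n-1}{2}\Bigr)w_1(V)=0 .$$
The coefficient is odd, so $w_1(V)=0$ and $\delta=1$.

If $\eta$ denotes the class of 2, then
$$w_2(\langle2\rangle V)=w_2(V)+(n-1)\eta\,w_1(V)+\binom n2\eta^2=w_2(V).$$
Applying $w_2$ to (3) now gives $\bigl(n+\binom{n-2}2\bigr)w_2(V)=0$. This coefficient is again odd, so $V\cong I_n$. ∎

**Corollary 4.3.** Every tight spherical design of odd strength in dimension $n\ge4$ is similar to a subset of $\mathbb Z^n$.

*Proof.* For strengths 1, 3 and 11 the design is an antipodal pair, a cross polytope, or the set of minimal vectors of the Leech lattice. Each of these has integer coordinates after scaling. For strengths 5 and 7, the space $V$ has an orthogonal basis of vectors of equal length. The design has rational coordinates in this basis, and we clear denominators. ∎

## 5. Nonexistence of tight 7-designs

Throughout this section $L\cup-L$ is a tight 7-design in dimension $n=3m^2-4$. Let $\Lambda$ be the $\mathbb Z_2$-span of $L$ in $V\otimes\mathbb Q_2$, and let $\Lambda^*\supseteq\Lambda$ be its dual. Write $v$ for the 2-adic valuation and put $e=v(\mu)$. Then
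$$v(c_3)=e-1,\qquad v(c_1)\ge e-1,\qquad v(c_2)\ge e-1.$$

**Lemma 5.1.**

(i) If $e\le6$, then $(\alpha,\alpha)\in\mathbb Z_2$ for every $\alpha\in\Lambda^*$.

(ii) If $e\le4$, then $\Lambda^*=\Lambda$.

*Proof.* (i) Put $q=(\alpha,\alpha)$. For every $t\in\mathbb Z_2$, the number $t^2(t^2-1)(t^2-4)$ is divisible by 8. Summing over $t=(\alpha,x)$ with $x\in L$, we get
$$c_3q^3-5c_2q^2+4c_1q\equiv0\pmod 8 .$$
If $v(q)<0$, the first term has strictly smaller valuation than the other two. That valuation is at most $e-4\le2$, a contradiction.

(ii) Take $\alpha,\beta\in\Lambda^*$, with norms $q,q'$ and inner product $h$. By (i), $q,q'\in\mathbb Z_2$ and $v(h)\ge-1$.

For all $s,t\in\mathbb Z_2$, the number $(t^3-t)(s^3-s)$ is divisible by 4. Sum this over $t=(\alpha,x)$ and $s=(\beta,x)$. Polarizing (2) gives
$$\frac{c_3}{5}\,(3qq'h+2h^3)-c_2(q+q')h+c_1h\equiv0\pmod4 .$$

If $v(h)=-1$, the term in $h^3$ has valuation $e-3\le1$, while all the other terms have valuation at least $e-2$. This is impossible. So $\Lambda^*$ is integral, and therefore equals $\Lambda$. ∎

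**Theorem 5.2.** If $4\mid m$ and $32\nmid m$, there is no tight spherical 7-design in dimension $3m^2-4$.

*Proof.* Here $e=v(m)\le4$, so $\Lambda$ is unimodular. It is even, since it is generated by vectors of norm $m$.

An even unimodular $\mathbb Z_2$-lattice is an orthogonal sum of hyperbolic planes and at most one copy of $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$; see [7]. We have $n\equiv4\pmod8$. If such a copy occurred, the determinant would be $-3$ modulo squares, and $-3$ is not a square in $\mathbb Q_2$. But $\det V=1$ by Theorem 4.2. Hence $V\otimes\mathbb Q_2$ is hyperbolic.

On the other hand, Theorem 4.2 gives $V\cong I_n$. Over $\mathbb Q_2$, the form $I_8$ is hyperbolic and $I_4$ is anisotropic. So $I_n$ is not hyperbolic when $n\equiv4\pmod8$, a contradiction. ∎

We now turn to odd $m$, for which $e=v(m^2-1)\ge3$.

**Theorem 5.3.** Suppose a tight 7-design exists in dimension $3m^2-4$, with $m$ odd.

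(i) Either $m\equiv\pm1\pmod{16}$ or $m\equiv\pm3\pmod{32}$.

(ii) If $m\equiv17$ or $29\pmod{32}$, then $p^3\mid m^3-m$ for some prime $p\equiv3\pmod4$.

*Proof.* If $e\geq 6$, then $m\equiv\pm1\pmod{32}$ and there is nothing to prove. So assume $e\le5$.

The map $x\mapsto(x,x)\bmod2$ is linear on $\Lambda$. Hence there is $w\in\Lambda^*$ such that $(w,x)$ is odd for every $x\in L$. For any such $w$, put
$$z=m(w,w),\qquad u=m^2-1 .$$
Note that $N=\frac u2(9u^2-1)$.

For odd $t$, the number $(t^2-1)(t^2-9)$ is divisible by $2^7$, and $(t^2-1)(t^2-9)(t^2-25)$ is divisible by $2^{10}$. Sum these over $t=(w,x)$ and divide by $u/2$. By (2),
$$3z^2-10(1+3u)z+9(9u^2-1)\equiv0\pmod{2^{8-e}}, \tag{4}$$
$$\frac{5z^3}{1+u}-105z^2+259(1+3u)z-225(9u^2-1)\equiv0\pmod{2^{11-e}}. \tag{5}$$

Equation (4) forces $z\in\mathbb Z_2$. Modulo 8 it reads $(3z+1)(z-1)\equiv0$, so
$$z\equiv1\pmod4. \tag{6}$$

(i) Write $z=1+4y$ and $u=8u'$. Modulo 256, the left side of (5) equals
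$$384+256y-1440y^2+320y^3+u\,(772+3048y-240y^2-320y^3).$$
Dividing by 32, we obtain
$$4+3y^2+2y^3+u'(1+2y+4y^2)\equiv0\pmod{2^{6-e}}. \tag{7}$$

There are three cases.

- If $e=5$, then $m\equiv\pm1\pmod{16}$.
- If $e=4$, then $u'\equiv2\pmod4$. The left side of (7) is odd for odd $y$, and is 2 modulo 4 for even $y$. So this case does not occur.
- If $e=3$, then $u'$ is odd, and (7) forces $y$ to be odd. It then reads $7+2y+u'(5+2y)\equiv0\pmod8$. For both classes of $y$ modulo 4 this gives $u'\equiv1\pmod8$. Thus $m^2\equiv9\pmod{64}$, and $m\equiv\pm3\pmod{32}$.

(ii) By Lemma 5.1(i), the Jordan decomposition of $\Lambda$ has the form $\Lambda_0\perp\langle2\rangle\Lambda_1$, where $\Lambda_0$ is unimodular and $\Lambda_1$ is even unimodular.

The lattice $\Lambda_0$ is odd, so it has an orthogonal basis with unit norms $a_1,\dots,a_r$. We may take $w$ to be the sum of these basis vectors. With $q=(w,w)=\sum a_i$, we have
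$$\prod_i a_i\equiv(-1)^{(r-q)/2},\qquad \det\Lambda_1\equiv(-1)^{(n-r)/2}\pmod4 .$$
Since $n-r$ is even, $\delta$ is odd. As $n\equiv3\pmod 4$, these congruences and (6) give
$$\delta\equiv(-1)^{(n-q)/2}\equiv-q\equiv-m\equiv3\pmod4 .$$

So some prime $p\equiv3\pmod4$ divides $\delta$. The $\mathbb Z_p$-span of $L$ is then not unimodular, and its dual contains a vector $\alpha$ with $(\alpha,\alpha)\notin\mathbb Z_p$. By (2), $c_3(\alpha,\alpha)^3\in\mathbb Z_p$. Hence $p^3\mid\mu$. ∎

Theorems 5.2 and 5.3(i) together give the following.

**Corollary 5.4.** If a tight spherical 7-design exists in dimension $3m^2-4$, then
$$m\equiv2\pmod4\qquad\text{or}\qquad m\equiv0,\ \pm1,\ \pm3,\ \pm15\pmod{32}.$$

**Example 5.5.** The roots of $E_8$ give $m=2$, and the 4600 minimal vectors of the shorter Leech lattice give $m=3$. Theorem 5.3(ii) excludes $m=17$ and $m=29$. In the range $4\le m\le32$, the values not excluded here are
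$$m=6,\ 10,\ 14,\ 15,\ 18,\ 22,\ 26,\ 30,\ 31,\ 32.$$

## 6. Designs on the complex sphere

Let $\phi:\mathbb C^d\to\mathbb R^{2d}$ be the map taking real and imaginary parts. Roy and Suda [9, Section 5] observe that $X\subseteq\Omega(d)$ attains their bound for 2-antipodal codes when $\phi(X)$ is a tight 7-design.

**Corollary 6.1.** Let $d\ge2$, and let $X\subseteq\Omega(d)$ be such that $\phi(X)$ is a tight 7-design.

(i) We have $d=6k^2-2$, where $k$ is odd or divisible by 16.

(ii) After a real orthogonal transformation of $\mathbb C^d$, all inner products $x^*y$ with $x,y\in X$ lie in $\mathbb Q(\mathrm i)$.

*Proof.* Since $2d=3m^2-4$, we have $m=2k$ for an integer $k$. Part (i) is then Theorem 5.2. By Theorem 4.2, the set $\sqrt m\,\phi(X)$ has rational coordinates in some orthonormal basis. Mapping that basis to the standard one places $\sqrt m\,X$ in $\mathbb Q(\mathrm i)^d$, which proves (ii). ∎
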